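\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Hom}{\mathrm{Hom}}

\title[Exponentially many smooth structures]{Homeomorphic surfaces of general type with exponentially many smooth structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a closed topological $4$-manifold, only finitely many smooth structures come from minimal surfaces of general type. We prove that their number can be exponential in $K^2$. The classical method, based on the divisibility of the canonical class, separates fewer smooth structures than any power of $K^2$.

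Our surfaces have finite abelian fundamental group, and their slopes $K^2/\chi$ are dense in $[4,9]$. They are built from quasi-\'etale quotients of bounded dimension, and distinguished by an analogue modulo $3$ of the genus of the Albanese fibre. We also show that this genus takes linearly many values on a single topological manifold with fundamental group $\bbZ^2$.
\end{abstract}
\maketitle

\section*{Introduction}

By Gieseker's theorem \cite{Gie77}, the minimal complex surfaces of general type with given $K^2$ and $\chi$ form finitely many families. Much of the theory is devoted to constructing these families and to telling them apart, and quotients by finite groups have been useful for both purposes, especially since \cite{Cat00}. Our notation for surfaces follows \cite{BHPV}, and $\bbZ_n$ is the cyclic group of order $n$.

The classification of the mixed quasi-\'etale surfaces with $p_g=q$ and $K^2>0$ by Frapporti and Pignatelli \cite{FP15} is a good example. Besides $K^2$, their tables record two kinds of invariants of the surfaces. The groups $H_1$ and $\pi_1$ are topological. The genus $g_{alb}$ of the Albanese fibre, defined when $q=1$, is used as a deformation invariant, and it separates families with the same $K^2$ and $H_1$. This leads to a general question: how much does the topology of a surface of general type leave undetermined? More precisely, how many smooth structures can minimal surfaces with $K^2\le y$ define on one topological manifold?

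This number is unbounded, by the examples of Catanese \cite{Cat86}, Salvetti \cite{Sal89} and Braungardt--Kotschick \cite{BK05}. Their surfaces are simply connected, and are distinguished by the divisibility of the canonical class. The divisibility divides $K^2$, so it can separate at most $y^{O(1/\log\log y)}$ surfaces. We do not know of any lower bound in the literature that grows like a positive power of $y$, for any fundamental group. Our main result is an exponential bound.

\begin{thmA}
Let $J\subset[4,9]$ be a nonempty open interval. There is a constant $c>0$ such that, for every sufficiently large $y$, there are at least $e^{cy}$ minimal surfaces of general type with
$$K^2\le y\qquad\text{and}\qquad K^2/\chi\in J$$
which are pairwise homeomorphic and pairwise non-diffeomorphic. Their fundamental group is a finite elementary abelian $3$-group. If $J$ meets $(4,8)$, they can be chosen with ample canonical class.
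\end{thmA}

Diffeomorphisms are not required to preserve the orientation. At slope $9$ the phenomenon disappears, since homeomorphic ball quotients are diffeomorphic by Mostow rigidity. By the Aubin--Yau theorem, the last assertion gives topological $4$-manifolds on which the number of smooth structures with a K\"ahler--Einstein metric is exponential in the Euler number; compare the question in \cite{Kot98} and the results of \cite{BK05}.

The invariant we use is modelled on $g_{alb}$. If $q(S)=1$ and $u,v$ is a basis of $H^1(S,\bbZ)$, then $u\cup v$ is, up to sign, the class of an Albanese fibre, so
\begin{equation}\label{galb}
2g_{alb}-2=\big|\langle K_S\cup u\cup v,[S]\rangle\big|.
\end{equation}
By Seiberg--Witten theory, $g_{alb}$ is therefore an invariant of the oriented smooth manifold. It is far from being a topological one.

\begin{thmB}
For every $y\ge10^5$ there are more than $y/10^5$ pairwise homeomorphic surfaces with ample canonical class, $K^2\le y$ and fundamental group $\bbZ^2$, whose Albanese fibres have pairwise different genera. No two of them are diffeomorphic.
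\end{thmB}

The triple product in (\ref{galb}) also makes sense with finite coefficients. If $\pi_1(S)=\bbZ_3^k$, it is a skew form with $\binom k2$ entries. To obtain Theorem A from it we have to solve two problems. First, we must vary almost all these entries independently while keeping $K^2=O(k^2)$, which is the least order of magnitude allowed by the group. Second, the automorphism group of $\bbZ_3^k$ has very few orbits on skew forms, so we must prevent diffeomorphisms from inducing most automorphisms.

We solve both by a variant of Serre's construction \cite{Ser58} in which the dimension of the ambient variety does not depend on $k$. In a quasi-\'etale quotient by $\bbZ_3^k$ we blow up about $k^2/2$ elliptic curves and $k/2$ bielliptic surfaces. The curves give the freedom in the skew form. The bielliptic surfaces give a trilinear form on $H^1(S,\bbZ_3)$ with a small symmetry group.

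The homeomorphisms come from Kreck's stable classification and from cancellation, a method applied to algebraic surfaces by Hambleton and Kreck \cite{HK90, HK93}. The control of the slope is borrowed from Troncoso and Urz\'ua \cite{TU}, who build on \cite{Cat00} and \cite{RU15}. The fundamental group in Theorem A grows with $y$. We obtain nothing new for simply connected surfaces, and we do not prove a matching upper bound.

Section \ref{TOP} collects the topological tools. In Section \ref{QC} we study a class of quintuple covers to which they apply. Section \ref{ALB} treats the Albanese fibre and proves Theorem B.

In Section \ref{QE} we construct the quasi-\'etale quotients, with estimates that are uniform in the group. In Section \ref{BS} we cut them down to surfaces and compute the relevant cup products. Theorem A is proved in Section \ref{CT}.

\section{The topological tools}\label{TOP}

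We distinguish smooth structures by the following consequence of Seiberg--Witten theory.

\begin{thm}[\cite{Wit94, Bru96, FM97}]\label{SW}
If $g\colon S\to S'$ is an orientation preserving diffeomorphism between minimal surfaces of general type, then $g^*K_{S'}=\pm K_S$ in $H^2(S,\bbZ)$.
\end{thm}

We compute homotopy groups by a special case of the Lefschetz theorem of Goresky and MacPherson.

\begin{thm}[{\cite[Part II, Theorem 1.1]{GM88}}]\label{Lef}
Let $M$ be a smooth connected projective variety of dimension $d$. Let $f\colon M\to\bbP^n$ be a morphism which is generically finite onto its image and whose fibres have dimension at most $1$. If $M'$ is the preimage of a linear subspace of codimension $c$, then $\pi_i(M')\to\pi_i(M)$ is bijective for $i<d-c$ and surjective for $i=d-c$.
\end{thm}

Two $4$-manifolds are \emph{stably} diffeomorphic, or homeomorphic, if they become so after connected sum with the same number of copies of $S^2\times S^2$.

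\begin{thm}[{\cite[Theorem C]{Kre99}}]\label{Kreck}
Let $S$, $S'$ be closed connected oriented smooth $4$-manifolds with fundamental groups identified with $\pi$, whose universal covers are not spin. If they have the same Euler number, the same signature and the same class in $H_4(\pi,\bbZ)$, then they are stably diffeomorphic.
\end{thm}

Here the normal $1$-type is $B\pi\times BSO$, and the bordism group occurring in \cite{Kre99} is $\Omega_4(B\pi)=\bbZ\oplus H_4(\pi,\bbZ)$.

\begin{thm}[{\cite[Corollary 2.4]{Kha17}}; \cite{HK93} for finite groups]\label{Khan}
Let $M$, $M'$ be stably homeomorphic closed connected topological $4$-manifolds whose fundamental group contains $\bbZ^n$ with finite index. Then $M\#(n+2)(S^2\times S^2)$ and $M'\#(n+2)(S^2\times S^2)$ are homeomorphic.
\end{thm}

We denote by $P$ the compact Milnor fibre of $x_1^2+x_2^3+x_3^7$.

\begin{prop}\label{homeo}
Let $S$, $S'$ satisfy the assumptions of Theorem \ref{Kreck}, with $\pi$ finite or $\pi=\bbZ^2$. If each of them contains two disjoint copies of $P$, then they are homeomorphic.
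\end{prop}

\begin{proof}
The manifold $P$ is simply connected, its boundary is a homology sphere, and its intersection form is the sum of $-E_8$ and two hyperbolic planes. Given a homology sphere, every even unimodular form is realized by a unique compact simply connected topological $4$-manifold with that boundary \cite{Fre82, Boy86}. Hence $P$ has $2(S^2\times S^2)$ as a topological connected summand, and there are homeomorphisms
$$S\cong M\#4(S^2\times S^2),\qquad S'\cong M'\#4(S^2\times S^2).$$
By Theorem \ref{Kreck}, $M$ and $M'$ are stably homeomorphic. Now apply Theorem \ref{Khan}.
\end{proof}

\section{The quintuple covers}\label{QC}

We often use the same letter for a divisor and for its pull-back. We call a divisor \emph{free} if its linear system has no base points.

\begin{defi}
Let $R$ be a smooth connected projective surface. A divisor $L$ on $R$ is \emph{admissible} if $K_R+L$ is nef and big, and $L=7B+L'$ with $B$ free and big and $L'$ free.

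Let $\eta$ be the class of $R\times\{\mathrm{pt}\}$ in $R\times\bbP^1$. We denote by $S(R,L)$ a general member of $|L+5\eta|$, and by $p\colon S(R,L)\to R$ the projection, which has degree $5$.
\end{defi}

\begin{prop}\label{cover}
Let $L$ be admissible and let $S=S(R,L)$.
\begin{itemize}
\item[i)] $S$ is a minimal surface of general type. If $K_R+L$ is ample, so is $K_S$.
\item[ii)] $p$ induces an isomorphism of fundamental groups, and the universal cover of $S$ is not spin.
\item[iii)] $S$ contains two disjoint copies of $P$.
\item[iv)] We have $p_*K_S=5K_R+8L$, and
$$K_S^2=5K_R^2+16K_RL+11L^2,\qquad \chi(S)=5\chi(R)+2K_RL+2L^2 .$$
\end{itemize}
\end{prop}

\begin{proof}
$S$ is smooth by Bertini's theorem. The morphism defined by $|L+5\eta|$ satisfies the assumptions of Theorem \ref{Lef}. So $S$ is connected, $\pi_1(S)\cong\pi_1(R)$, and there is a map $S^2\to S$ representing the class of $\{\mathrm{pt}\}\times\bbP^1$. By adjunction
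$$K_S=(K_R+L+3\eta)|_S .$$
This class has degree $3$ on that sphere, which lifts to the universal cover. This proves ii).

Intersecting with $L+5\eta$ we get $p_*K_S=5(K_R+L)+3L$ and $K_S^2=5(K_R+L)^2+6(K_R+L)L$. The adjunction sequence gives $\chi(S)=4\chi(\OO_R(K_R+L))+\chi(R)$. This proves iv). It also shows that $K_S$ is nef with $K_S^2>0$, and i) follows.

For iii), let $o\in R$ be a general point. Choose sections $b,x_2,x_3$ of $B$ such that $b(o)\neq0$ and $x_2/b$, $x_3/b$ are local coordinates centred at $o$. Choose a section $l$ of $L'$ with $l(o)\ne0$. If $x$ is an affine coordinate on $\bbP^1$, the equation
$$l\cdot\big(b^7x^2(x-1)^2+b^4x_2^3+x_3^7\big)=0$$
defines a member of $|L+5\eta|$ with singularities of type $x_1^2+x_2^3+x_3^7$ at $(o,0)$ and $(o,1)$. A nearby smooth member contains their two Milnor fibres, and all smooth members are diffeomorphic.
\end{proof}

\begin{rem}\label{fixedR}
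Suppose that $\pi=\pi_1(R)$ is finite or $\bbZ^2$. The class of $S(R,L)$ in $H_4(\pi,\bbZ)$ is $5[R]$, whatever $L$ is. By Propositions \ref{homeo} and \ref{cover}, two surfaces $S(R,L_1)$ and $S(R,L_2)$ with the same $K^2$ and $\chi$ are homeomorphic.
\end{rem}

\section{The genus of the Albanese fibre}\label{ALB}

Let $E$ be an elliptic curve and let $n\ge1$. On $E\times\bbP^1$ we set $F=\{0\}\times\bbP^1$ and $C=E\times\{\mathrm{pt}\}$. Let $R$ be the blow-up of $52n$ distinct points of $F$, with exceptional curves $e_i$. Then $K_R=-2C+\sum e_i$, $K_R^2=-52n$ and $\chi(R)=0$.

For $0\le t\le n$ we define
$$L_t=26F+(163n+t)C-\sum m_ie_i ,$$
where $26t$ of the $m_i$ equal $2$, another $26t$ equal $4$, and the others equal $3$. Thus $\sum m_i=156n$ and $\sum m_i^2=468n+52t$.

\begin{lem}
$L_t$ is admissible and $K_R+L_t$ is ample.
\end{lem}

\begin{proof}
Any $j$ of the points form the complete intersection of $F$ with $j$ curves of class $C$. Since $2F$ and $C$ are free, the divisor $3F+|I|C-\sum_{i\in I}e_i$ is free for every set of indices $I$. Adding four, respectively three, such divisors we see that
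$$12F+156nC-\sum m_ie_i\qquad\text{and}\qquad 9F+104nC-\sum(m_i-1)e_i$$
are free. The first gives that $L_t-7(2F+C)$ is free, and $2F+C$ is free and big. The divisor $K_R+L_t$ is the sum of the second and of the pull-back of an ample divisor, and it has degree $m_i-1>0$ on $e_i$. So it is ample by Nakai's criterion.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $S_t=S(R,L_t)$. It has ample canonical class and fundamental group $\bbZ^2$. The numbers $L_t^2=8008n$ and $K_RL_t=156n-52$ do not depend on $t$. So the $S_t$ have the same $\chi$ and the same $K^2=90324n-832$, and they are homeomorphic by Remark \ref{fixedR}.

The Albanese map of $S_t$ is the projection to $E$. Its general fibre is a smooth curve of bidegree $(163n+t,5)$ in $\bbP^1\times\bbP^1$, so
$$g_{alb}(S_t)=4(163n+t-1).$$
The signature $K^2-8\chi=5K_R^2-5L_t^2$ is negative, so any diffeomorphism between two of the $S_t$ preserves the orientation. By Theorem \ref{SW} and (\ref{galb}), the $n+1$ surfaces are pairwise non-diffeomorphic. Take $n=\lfloor y/10^5\rfloor$.
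\end{proof}

\section{The quasi-\'etale quotient}\label{QE}

From now on $k=2r\ge4$ and $G=\bbZ_3^k$. For $1\le i<j\le k$ we denote by $G_{ij}\cong\bbZ_3^2$ the product of the $i$-th and $j$-th factors. We set $V=\Hom(G,\bbZ_3)$ and write $u_1,\dots,u_k$ for the coordinates of $u\in V$. We denote by $\beta$ the Bockstein operator of $0\to\bbZ_3\to\bbZ_9\to\bbZ_3\to0$, and by $\omega$ a primitive cube root of $1$. A constant is \emph{absolute} if it does not depend on $k$.

We begin with two \'etale $\bbZ_3^2$-covers, which are chosen once and for all. For such a cover, each $u=(u_1,u_2)\in\Hom(\bbZ_3^2,\bbZ_3)$ defines a class of degree $1$ on the base.

\begin{lem}\label{blocks}
There are connected \'etale $\bbZ_3^2$-covers $\tilde E\to E$ of an elliptic curve and $\tilde D\to D$ of a bielliptic surface such that
\begin{align*}
\langle u\cup v,[E]\rangle&=\pm(u_1v_2-u_2v_1),\\
\langle u\cup v\cup\beta w,[D]\rangle&=\pm(u_1v_2-u_2v_1)\,w_2 .
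\end{align*}
\end{lem}

\begin{proof}
For $\tilde E\to E$ take the multiplication by $3$.

Let $E_\omega=\mathbb C/\bbZ[\omega]$ and $D=(E\times E_\omega)/\bbZ_3$, where a generator acts by a translation of order $3$ on $E$ and by $\omega$ on $E_\omega$. Then $D$ is diffeomorphic to $S^1\times M$, where $M$ is the mapping torus of $\omega$, and $H_1(M,\bbZ)=\bbZ\oplus\bbZ_3$.

Choose a basis $\alpha,\theta_2$ of $H^1(M,\bbZ_3)$ with $\alpha$ the reduction of an integral class. The class $\theta_2$ does not lift to $\bbZ_9$, so $\beta\theta_2\ne0$. Since $M$ is orientable, $\beta\theta_2\cup\alpha=\beta(\theta_2\cup\alpha)=0$. By Poincar\'e duality $\theta_2\cup\beta\theta_2\neq0$. Let $\theta_1$ generate $H^1(S^1,\bbZ_3)$. Then $\beta\theta_1=0$ and $\theta_1\cup\theta_2\cup\beta\theta_2\ne0$, so the cover defined by $(\theta_1,\theta_2)$ has the required property.
\end{proof}

Let $\bbZ_3^2$ act on $\bbP:=\bbP^{3s-1}$ with $s$ invariant coordinates, and with $s$ coordinates transforming by each of the two standard characters. For $s$ large, both $\tilde E$ and $\tilde D$ embed equivariantly in $\bbP$. Indeed, take a very ample line bundle on the base whose twists by the two characters are globally generated. The sections of these three bundles embed the cover, and the unused coordinates can be set to zero.

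We fix such embeddings, with $s\geq 2$. We also fix a positive multiple $m$ of $9$ such that the ideal sheaves of $\tilde E$ and $\tilde D$ in $\bbP$ are generated by forms of degree $m$.

\medskip

Let $G$ act on $\bbP^k$ by multiplying $z_1,\dots,z_k$ by cube roots of $1$ and fixing $z_0$. Let $Z$ be the preimage of a general plane under $(z_0:\dots:z_k)\mapsto(z_0^3:\dots:z_k^3)$. It is a smooth complete intersection of $k-2$ cubics, hence a simply connected surface, and $G$ acts faithfully on it. If $h$ is the hyperplane class, then
$$h^2=|G|/9,\qquad K_Z=(2k-7)h .$$
At most two coordinates vanish at a point of $Z$. For $1\le i<j\le k$, the set $\Sigma_{ij}=\{z_i=z_j=0\}\subset Z$ is a single orbit with stabilizer $G_{ij}$, and $z_i/z_0$, $z_j/z_0$ are local coordinates at its points.

Consider the globally generated $G$-bundle
$$\VV=\big(\OO_Z\oplus\Omega^1_Z(3h)\big)^{\oplus s}$$
and its bundle $W_0=\bbP(\VV)$ of rank one quotients, with tautological class $\xi$. The dimension $N=3s+1$ of $W_0$ is absolute. The divisors $\xi$ and $h$ are free, and $H:=\xi+kh$ is ample.

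If $g\ne1$ fixes $x\in Z$, it acts nontrivially on $\Omega^1_{Z,x}$. So each of its eigenspaces in $\VV_x$ has codimension at least $s$. Therefore $G$ acts freely on $W_0$ outside a subset of codimension at least $s+1\ge3$.

The fibre of $W_0$ over a point of $\Sigma_{ij}$ is $G_{ij}$-equivariantly isomorphic to $\bbP$. In one such fibre we place a copy of $\tilde D$ if $(i,j)=(2l-1,2l)$ for some $l$, and a copy of $\tilde E$ otherwise. Let $T_{ij}\subset W_0$ be the union of the $G$-translates of this copy. The $T_{ij}$ are smooth and pairwise disjoint, $G$ acts freely on them, and $T_{ij}/G$ is $D$ or $E$. We denote by $\Lambda$ the set of pairs for which it is $E$, so that $|\Lambda|=2r^2-2r$.

\begin{defi}
Let $W\to W_0$ be the blow-up of $\bigcup T_{ij}$, with exceptional divisors $\EE_{ij}$. For a set $I$ of pairs we write $\EE_I=\sum_{(i,j)\in I}\EE_{ij}$. We denote by $\EE$ the whole exceptional divisor, and we set
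$$A=2mH-\EE,\qquad Q=W/G .$$
\end{defi}

The variety $W$ is simply connected, and $W\to Q$ is \'etale outside a subset of codimension at least $3$. The divisor $3H$ descends to a Cartier divisor on $Q$, since $H$ is $G$-linearized and $G$ has exponent $3$. The $\EE_{ij}$ descend too, since $G$ acts freely near them. We keep the same names for these divisors on $Q$.

\begin{lem}\label{free}
For every set $I$ of pairs, $mH-\EE_I$ is free on $W$.
\end{lem}

\begin{proof}
Let $\mathcal I$ be the ideal sheaf of $T_I=\bigcup_{(i,j)\in I}T_{ij}$ in $W_0$. It is enough to show that $\mathcal I(m\xi+mkh)$ is globally generated.

The $k$ monomials $z_1\cdots\widehat{z_i}\cdots z_k$, of degree $k-1$, generate the ideal sheaf of the reduced finite set $\Sigma=\bigcup\Sigma_{ij}$. So the global sections of $\mathcal I(m\xi+mkh)$ generate a subsheaf containing the twisted ideal of the fibres over $\Sigma$.

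Now let $x=(1:x_1:\dots:x_k)\in\Sigma_{ij}$. The form
$$f_x=\prod_{l\ne0,i,j}z_l\,(z_l-\omega x_lz_0)(z_l-\omega^2x_lz_0)$$
has degree $3(k-2)\le mk$, vanishes on $\Sigma\setminus\{x\}$, and does not vanish at $x$. In the fibre over $x$, the ideal sheaf of $T_I$ (possibly the unit ideal) is generated by forms of degree $m$. As $\VV$ is globally generated, these forms extend to sections of $m\xi$ on $W_0$. Multiplied by $f_x$ and by a power of $z_0$, they become sections of $\mathcal I(m\xi+mkh)$, and they generate this sheaf modulo the ideal of the fibre.
\end{proof}

\begin{prop}\label{unif}
\quad
\begin{itemize}
\item[a)] $A$ is ample, and $A\pm\EE_I$ is nef for every $I$.
\item[b)] There is an absolute integer $a>0$ such that $aA\pm K_W$ is ample.
\item[c)] On $Q$ we have $k^2\le A^N\le c_0k^2$, with $c_0$ absolute.
\item[d)] There is an absolute integer $\ell>a$, with $\ell\equiv1 \bmod 3$, such that $\ell A+\EE_I$ is free on $Q$ for every $I$.
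\end{itemize}
\end{prop}

\begin{proof}
a) The divisor $A=mH+(mH-\EE)$ is free on $W$ and has positive degree on every curve, so it is ample. Moreover $A+\EE_I=mH+(mH-\EE_{I^c})$ and $A-\EE_I=(mH-\EE)+(mH-\EE_I)$.

b) Since $A=m\xi+mkh+(mH-\EE)$, the divisors $A\pm\xi$ and $A\pm kh$ are nef. We have $c_1(\VV)=s(2k-1)h$ and
$$K_W=-3s\,\xi+\big(2k-7+s(2k-1)\big)h+(N-3)\EE+\EE_\Lambda .$$
This is a combination of $\xi$, $kh$, $\EE$ and $\EE_\Lambda$ with bounded rational coefficients, so b) follows from a).

c) On $W$, the divisors $A$, $H$ and $A-mH$ are nef and $2mH-A$ is effective. Hence $m^NH^N\le A^N\le(2m)^NH^N$. Next,
$$H^N=c_1(\VV)^2-c_2(\VV)+Nk\,c_1(\VV)h+\tbinom N2k^2h^2 ,$$
and $0\le c_2(\VV)\le c_1(\VV)^2$ because $\VV$ is globally generated. So $H^N$ lies between $k^2h^2$ and an absolute multiple of it. Passing to $Q$ divides intersection numbers by $|G|=9h^2$, and $m^N\ge9$.

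d) The variety $Q$ has quotient singularities, $A$ is an ample Cartier divisor on it, and $aA-K_Q$ is ample. By Koll\'ar's effective base point freeness theorem \cite[Theorem 1.1]{Kol93}, $bA$ is free on $Q$ for an integer $b>0$ depending only on $a$ and $N$.

Choose $\ell\equiv1\bmod3$ with $\ell\ge Nb+a+2$. By a) and b), the divisor $(\ell-ib)A+\EE_I-K_W$ is ample for $1\le i\le N$. Kodaira vanishing on $W$ gives, after taking $G$-invariants,
$$H^i\big(Q,\OO_Q(\ell A+\EE_I-ibA)\big)=0\qquad\text{for } i>0 .$$
So $\ell A+\EE_I$ is $0$-regular with respect to the ample free divisor $bA$. By Mumford's theorem \cite[Theorem 1.8.5]{Laz04} it is free.
\end{proof}

\section{The base surfaces}\label{BS}

\begin{defi}
Let $S$ be a smooth projective surface with an isomorphism $\pi_1(S)\cong G$, so that $H^1(S,\bbZ_3)=V$. For $u,v,w\in V$ we set
$$\Phi_S(u,v,w)=\langle u\cup v\cup\beta w,[S]\rangle,\qquad
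\kappa_S(u,v)=\langle K_S\cup u\cup v,[S]\rangle .$$
We also write $\delta_{ij}(u,v)=u_iv_j-u_jv_i$.
\end{defi}

The form $\Phi_S$ depends only on the oriented homotopy type. The form $\kappa_S$ is the analogue of (\ref{galb}).

Let $Y\subset Q$ be the intersection of $N-2$ general members of $|\ell A|$. Let $B$, $F_{ij}$ and $F_I$ be the restrictions to $Y$ of $\ell A$, $\EE_{ij}$ and $\EE_I$.

\begin{prop}\label{base}
$Y$ is a smooth connected surface with ample canonical class and fundamental group $G$. Moreover:
\begin{itemize}
\item[a)] $B$ is ample and free, $B+F_I$ is free, and $B\pm F_I$ and $NB\pm K_Y$ are nef;
\item[b)] $k^2\le B^2\le c_0\ell^Nk^2$;
\item[c)] $\Phi_Y(u,v,w)=\sum_{l=1}^r\pm\,\delta_{2l-1,2l}(u,v)\,w_{2l}$;
\item[d)] $\langle F_{ij}\cup u\cup v,[Y]\rangle=\pm\,\delta_{ij}(u,v)$ for $(i,j)\in\Lambda$.
\end{itemize}
\end{prop}

\begin{proof}
Let $U\subset Q$ be the image of the locus where $G$ acts freely. Since $\dim(Q\setminus U)\le N-3$, the surface $Y$ lies in $U$, and it is smooth by Bertini's theorem. Its preimage in $W$ is connected and simply connected, by Theorem \ref{Lef} applied to the finite morphism $W\to Q\to|\ell A|^\vee$. So $\pi_1(Y)=G$. We have $K_Y=(K_Q+(N-2)\ell A)|_Y$, and Proposition \ref{unif} gives its ampleness, a) and b).

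For c) and d) we use coefficients in $\bbZ_3$. The classes $u,v,w$ are defined on $U$ by the cover $W\to Q$. The set $Q\setminus U$ has real dimension at most $2N-6$, so the map
$$H^{2N-4}_c(U)\longrightarrow H^{2N-4}(Q)$$
is an isomorphism. It sends the Poincar\'e dual of $Y$ to $(\ell A)^{N-2}$. Recall that $3H$ is Cartier on $Q$, that $9$ divides $m$, and that $\ell\equiv1\bmod 3$. Hence $\ell A=-\EE$ in $H^2(Q)$. The divisor $\EE$ is compact and contained in $U$, so it has a class in $H^2_c(U)$, and
\begin{equation}\label{classY}
[Y]=(-\EE)^{N-2}=\sum_{i<j}(-\EE_{ij})^{N-2}\qquad\text{in } H^{2N-4}_c(U).
\end{equation}

Now $\EE_{ij}\subset U$ is a projective bundle over $T_{ij}/G$, and $-\EE_{ij}$ restricts to the hyperplane class on its fibres. The restriction of $u$ to $\EE_{ij}$ is pulled back from $T_{ij}/G$, where it is the class defined by $(u_i,u_j)$ and the cover of Lemma \ref{blocks}.

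If $(i,j)=(2l-1,2l)$, the fibres have dimension $N-3$. So $(-\EE_{ij})^{N-2}$ pairs with $u\cup v\cup\beta w$ to give $-\langle u\cup v\cup\beta w,[D]\rangle$. If $(i,j)\in\Lambda$, the class $u\cup v\cup\beta w$ vanishes on $\EE_{ij}$, because it comes from a curve. This proves c).

If $(i,j)\in\Lambda$, the fibres have dimension $N-2$, and (\ref{classY}) gives
$$\langle F_{ij}\cup u\cup v,[Y]\rangle=\langle(-\EE_{ij})^{N-2}\cup u\cup v,[\EE_{ij}]\rangle=\langle u\cup v,[E]\rangle .$$
This proves d).
\end{proof}

\begin{lem}\label{stab}
At most $48^r\,r!$ automorphisms of $V$ preserve $\Phi_Y$.
\end{lem}

\begin{proof}
Write $V=V_1\oplus\dots\oplus V_r$, where $V_l$ has coordinates $u_{2l-1},u_{2l}$. The skew forms $\Phi_Y(\cdot,\cdot,w)$ make up the span of the $\delta_{2l-1,2l}$. The forms of rank $2$ in this span are exactly the $\pm\delta_{2l-1,2l}$. So an automorphism preserving $\Phi_Y$ permutes their radicals $\bigoplus_{l'\ne l}V_{l'}$, and therefore permutes the $V_l$. Finally, $|\mathrm{GL}(2,\bbZ_3)|=48$.
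\end{proof}

\section{The count}\label{CT}

To reach a prescribed slope we use an auxiliary simply connected surface, as in \cite{TU}.

\begin{lem}\label{aux}
For a dense set of $\lambda\in[4,9]$ there is a sequence of simply connected minimal surfaces of general type $X$, with free and big divisors $\Gamma$, such that $\Gamma^2$ is prime to $3$ and
$$\frac{K_X^2}{\chi(X)}\longrightarrow\lambda,\qquad\frac{\Gamma^2+K_X\Gamma}{\chi(X)}\longrightarrow0 .$$
For a dense set of $\lambda\in[4,8]$, the divisors $\Gamma$ can be taken ample.
\end{lem}

\begin{proof}
Fix positive integers $a_1,\dots,a_n$. Let $X$ be the fibre product of $n$ double planes branched along general curves of degrees $2ta_1,\dots,2ta_n$, and let $\Gamma$ be the pull-back of a line. These iterated covers are simply connected (see \cite{Sal89}). The divisor $\Gamma$ is ample, $\Gamma^2=2^n$ and $K_X=(t\sum a_i-3)\Gamma$. As $t\to\infty$,
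$$\chi(X)=\sum_{I\subset\{1,\dots,n\}}\chi\Big(\OO_{\bbP^2}\big(-t\textstyle\sum_{i\in I}a_i\big)\Big)\sim 2^{n-3}t^2\Big(\big(\textstyle\sum a_i\big)^2+\sum a_i^2\Big).$$
So the slopes tend to $8/\big(1+\sum a_i^2/(\sum a_i)^2\big)$, and these limits are dense in $[4,8]$.

For the interval $[6,9]$ we use the simply connected minimal surfaces $X_p$ of Roulleau and Urz\'ua \cite[Section 6]{RU15}. They come in sequences indexed by the primes $p\geq5$, and $X_p$ has a morphism of degree $p$ to $\bbP^2$. Along each sequence the Chern numbers grow like $p^5$, and the limits of $c_1^2/c_2$ are dense in $[1,3]$. The pull-back $\Gamma$ of a line has $\Gamma^2=p$ and $K_{X_p}\Gamma=O(p^3)$; see \cite[Section 3]{TU}.
\end{proof}

Let $(X,\Gamma)$ be a member of one of these sequences, and put $\gamma=\Gamma^2$ and $\varepsilon=\Gamma^2+K_X\Gamma$. Let $R\subset Y\times X$ be the intersection of two general members of $|B+\Gamma|$. By Bertini's theorem and Theorem \ref{Lef}, $R$ is a smooth connected surface and the projection $R\to Y$, which has degree $\gamma$, induces an isomorphism of fundamental groups. The class $K_R=K_Y+2B+K_X+2\Gamma$ is nef, and it is ample if $\Gamma$ is.

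For $I\subset\Lambda$, let $L_I$ be the pull-back to $R$ of $8B+F_I=7B+(B+F_I)$. It is admissible, and we set
$$S_I=S(R,L_I).$$

\begin{lem}\label{chern}
We have
$$K_{S_I}^2=5B^2\big(K_X^2+O(\varepsilon)\big),\qquad\chi(S_I)=5B^2\big(\chi(X)+O(\varepsilon)\big),$$
where the implied constants do not depend on $k$, $I$ or $(X,\Gamma)$.
\end{lem}

\begin{proof}
If $NB\pm M$ and $NB\pm M'$ are nef on $Y$, then $|MM'|\le N^2B^2$, because
$$(NB+M)(NB\pm M')+(NB-M)(NB\mp M')\ge0 .$$
By Proposition \ref{base} a), all intersection numbers among $B$, $K_Y$ and $F_I$ are therefore $O(B^2)$. So is $\chi(Y)$, by Noether's inequality. Adjunction and the Koszul complex give, as in \cite[Section 4]{TU},
\begin{align*}
K_R^2&=(K_X+2\Gamma)^2B^2+\gamma(K_Y+2B)^2+4(K_X\Gamma+2\gamma)(K_YB+2B^2),\\
\chi(R)&=\chi(X)B^2+\gamma\chi(Y)+\tfrac12(K_X\Gamma+3\gamma)(K_YB+3B^2)-\gamma B^2 .
\end{align*}
Hence $K_R^2=B^2(K_X^2+O(\varepsilon))$ and $\chi(R)=B^2(\chi(X)+O(\varepsilon))$. With $M=8B+F_I$ on $Y$, the numbers
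$$L_I^2=\gamma M^2,\qquad K_RL_I=\gamma(K_Y+2B)M+2(K_X\Gamma+2\gamma)\,BM$$
are $O(\varepsilon B^2)$. We conclude by Proposition \ref{cover} iv).
\end{proof}

\begin{prop}\label{few}
Each diffeomorphism class contains $S_I$ for at most $4\cdot48^r\,r!$ subsets $I\subset\Lambda$.
\end{prop}

\begin{proof}
The map $S_I\to Y$ has degree $5\gamma$ and identifies $\pi_1(S_I)$ with $G$. So $\Phi_{S_I}=5\gamma\,\Phi_Y$ is a nonzero multiple of $\Phi_Y$ which does not depend on $I$. By Propositions \ref{cover} iv) and \ref{base} d),
$$\kappa_{S_I}=\kappa_{S_\emptyset}+8\gamma\sum_{(i,j)\in I}\pm\,\delta_{ij}.$$
The $\delta_{ij}$ are linearly independent and $8\gamma$ is prime to $3$. So the form $\kappa_{S_I}$ on $V$ determines $I$.

Let $g\colon S_I\to S_{I'}$ be an orientation preserving diffeomorphism. Then $g^*$ is an automorphism of $V$ preserving $\Phi_Y$, and by Theorem \ref{SW}
$$\kappa_{S_{I'}}(u,v)=\pm\,\kappa_{S_I}(g^*u,g^*v).$$
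By Lemma \ref{stab}, for a given $I$ this leaves at most $2\cdot48^r\,r!$ possibilities for $I'$. A diffeomorphism class consists of at most two oriented ones.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemmas \ref{aux} and \ref{chern} we can fix $(X,\Gamma)$ so that $K^2_{S_I}/\chi(S_I)\in J$ for all $k$ and $I$. If $J$ meets $(4,8)$, we take $\Gamma$ ample. By Proposition \ref{cover}, the $S_I$ are minimal surfaces of general type with fundamental group $\bbZ_3^{2r}$, and their canonical class is ample if $\Gamma$ is.

By Lemma \ref{chern} and Proposition \ref{base} b), there is a constant $c_1$, independent of $r$ and $I$, such that the positive integers $K^2_{S_I}$ and $\chi(S_I)$ are at most $c_1r^2$. So some pair $(K^2,\chi)$ is attained by at least $2^{|\Lambda|}/(c_1r^2)^2$ subsets $I$. The corresponding surfaces are homeomorphic, by Remark \ref{fixedR}. By Proposition \ref{few} they represent at least
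$$\frac{2^{2r^2-2r}}{4\,c_1^2\,r^4\,48^r\,r!}$$
diffeomorphism classes. This number exceeds $2^{r^2}$ for $r$ large.

Given $y$ large, let $r$ be the largest integer with $c_1r^2\le y$. Then $r^2\ge y/(2c_1)$, and the theorem holds with $c=(\log2)/(2c_1)$.
\end{proof}

\begin{rem}
Let $S$ be any minimal surface of general type with $\pi_1(S)=\bbZ_3^k$. Since $H^2(\bbZ_3^k,\bbZ_3)$ injects into $H^2(S,\bbZ_3)$, we have $e(S)\ge2-2k+\binom{k+1}2$. Noether's inequality $5K^2\ge e-36$ then shows that $K_S^2$ is at least of order $k^2$. So the surfaces $S_I$ have, up to a constant factor, the least possible $K^2$ for their fundamental group. It also follows that there are only $e^{O(K^2)}$ skew forms on $H^1(S,\bbZ_3)$. For these groups, exponential growth is the most that $\kappa_S$ can detect.
\end{rem}

\end{document}
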